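\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Lat}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\In}{In}
\DeclareMathOperator{\lev}{lev}

\title[Polytopes whose face lattices are not EL-shellable]
{Simplicial polytopes whose face lattices are not EL-shellable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In every dimension $d\ge4$, we construct a simplicial $d$-polytope whose
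face lattice has no EL-labelling, even with labels in an arbitrary
partially ordered set. Hence the theorem of Bj\"orner and Wachs (1983)
that face lattices of polytopes are CL-shellable cannot be strengthened
to EL-shellability. This settles a question that goes back to the
introduction of lexicographic shellability in the early 1980s. The bound
on the dimension is sharp: the face lattice of every polytope of
dimension at most three is EL-shellable.

For each $d\ge4$, we also obtain a $d$-polytope such that neither its
face lattice nor that of its dual is EL-shellable.

The same construction gives a simple $4$-polytope with no perfect
shelling, which answers a question of Kalai.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

All polytopes in this paper are convex, and a \emph{$d$-polytope} is one
of dimension $d$. The \emph{face lattice} $\Lat(P)$ of a polytope $P$ is
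the set of its faces, including $\emptyset$ and $P$, ordered by
inclusion. Reversing this order gives the face lattice of the dual
polytope $P^*$. When $P$ is simplicial, we identify a proper face with
its vertex set and denote unions by juxtaposition. The \emph{link}
$\lk\tau$ of a proper face $\tau$ then consists of the faces $\sigma$
disjoint from $\tau$ for which $\tau\sigma$ is a proper face. In a
simplicial $4$-polytope, the link of a vertex is a triangulated
$2$-sphere, the link of an edge is a cycle, and the link of a triangle is
a pair of vertices. An \emph{arc} of a cycle is a set of consecutive
vertices; it may be empty or contain every vertex.

We write $x\lessdot y$ when $y$ covers $x$ in a finite graded poset. A
\emph{labelling} assigns to each cover $x\lessdot y$ an element
$\lambda(x,y)$ of a partially ordered set $\Lambda$. A chain
$x_0\lessdot x_1\lessdot\dots\lessdot x_k$ is \emph{rising} if
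\[
 \lambda(x_0,x_1)\le\lambda(x_1,x_2)\le\dots\le\lambda(x_{k-1},x_k).
\]
The labelling is an \emph{EL-labelling} if every closed interval has
exactly one rising maximal chain, and the label sequence of this chain is
lexicographically smaller than that of every other maximal chain of the
interval. A bounded poset with an EL-labelling is \emph{EL-shellable}.
This property passes to closed intervals. Some authors require integer
labels, or strict inequalities in rising chains; our results and proofs
hold under each of these conventions.

Bj\"orner~\cite{Bjo80} introduced EL-labellings as a way of shelling
order complexes. Bj\"orner and Wachs~\cite{BjoWac82} then defined the
weaker notion of \emph{CL-shellability}, in which the label of
$x\lessdot y$ may also depend on a chosen maximal chain from the least
element to $x$. For polytopes, the two fundamental results are the
following.

\begin{theorem}[Bruggesser and Mani 1971, \cite{BruMan71}]
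The boundary complex of every polytope is shellable.
\end{theorem}

\begin{theorem}[Bj\"orner and Wachs 1983, \cite{BjoWac83}]\label{thm:CL}
The face lattice of every polytope is CL-shellable.
\end{theorem}

The labelling behind Theorem~\ref{thm:CL} does depend on chains, because
a face may be shelled differently according to the larger face from which
it is reached. Whether this dependence can be removed was left open by
\cite{Bjo80,BjoWac83} and, to our knowledge, has remained open since. See
\cite{Wac07} and \cite[Lecture~8]{Zie95} for background.

\begin{question}[EL-shellability of polytopes]\label{q:main}
Is the face lattice of every polytope EL-shellable?
\end{question}

A related problem asks for a single order of the facets that also shells
each facet. A shelling $F_1,\dots,F_n$ of a polytope is \emph{perfect}
if, for every $j$, the facets of $F_j$ form a shelling of $F_j$ when they
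are written as $F_i\cap F_j$ and listed by increasing $i$. The next
question is recorded in the exercises to \cite[Lecture~8]{Zie95}.

\begin{question}[Kalai]\label{q:perfect}
Does every polytope have a perfect shelling?
\end{question}

Both questions have negative answers, already in dimension four. They
follow from one construction.

\begin{theorem}\label{thm:main}
There is a simplicial $4$-polytope $P$ with $3\cdot5^{22}+3$ vertices,
and a set $M$ of vertices of $P$, such that
\begin{enumerate}[\rm (i)]
\item no labelling of $\Lat(P)$, with labels in any partially ordered
set, restricts to an EL-labelling on all the intervals $[m,P]$ with
$m\in M$;
\item for every linear order of the vertices of $P$, there is an edge
$ab$ such that the vertices of $\lk ab$ preceding both $a$ and $b$ do not
form an arc; and
\item some facet of $P$ is disjoint from $M$.
\end{enumerate}
In particular, $\Lat(P)$ is not EL-shellable.
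\end{theorem}

We have made no attempt to minimise the number of vertices.

\begin{corollary}\label{cor:main}
The face lattices of all $d$-polytopes are EL-shellable if and only if
$d\le3$. For every $d\ge4$, there is a simplicial $d$-polytope whose face
lattice is not EL-shellable.
\end{corollary}

\begin{proof}[Proof of Corollary~\ref{cor:main} from Theorem~\ref{thm:main}]
The case $d\le3$ is Proposition~\ref{prop:three}, and the case $d=4$ is
Theorem~\ref{thm:main}. If $B$ is a bipyramid over a simplicial polytope
$Q$ and $z$ is one of its apices, then $B$ is simplicial and the interval
$[z,B]$ is isomorphic to $\Lat(Q)$. Iterated bipyramids over $P$
therefore give examples in all higher dimensions.
\end{proof}

For topological applications, it is just as good to label the order dual
of a poset. This freedom does not help.

\begin{corollary}\label{cor:both}
For every $d\ge4$, there is a $d$-polytope $N$ such that neither
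$\Lat(N)$ nor $\Lat(N^*)$ is EL-shellable.
\end{corollary}

\begin{proof}[Proof of Corollary~\ref{cor:both} from Theorem~\ref{thm:main}]
Write $\tau^*$ for the face of $P^*$ corresponding to a face $\tau$ of
$P$, and let $F$ be a facet as in Theorem~\ref{thm:main}(iii). Truncating
the simple polytope $P^*$ at the vertex $F^*$ creates a tetrahedral facet
$F'$ and leaves the facets $m^*$, $m\in M$, untouched. Let $N$ be the
connected sum of $P$ and the truncated polytope along $F$ and $F'$. That
is, after a projective transformation we glue the two polytopes along
these tetrahedra so that the union is convex and all their other proper
faces remain faces; this is always possible for simplex facets
\cite[Sec.~2.6]{Pin24}.

In $\Lat(N)$, the union of the intervals $[m,N]$, $m\in M$, is isomorphic
to the union of the intervals $[m,P]$. The union of the intervals
$[\emptyset,m^*]$ is isomorphic to its order dual. By
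Theorem~\ref{thm:main}(i), neither $\Lat(N)$ nor its order dual has an
EL-labelling. For $d>4$, take iterated pyramids over $N$; their face
lattices contain $\Lat(N)$ as an interval.
\end{proof}

The answer to Question~\ref{q:perfect} is negative even if we only
prescribe the order of the intersections with earlier facets.

\begin{corollary}\label{cor:perfect}
There is a simple $4$-polytope whose facets have no order
$F_1,\dots,F_n$ with the following property: for every $j$, the
$2$-faces of the form $F_i\cap F_j$ with $i<j$, listed by increasing $i$,
begin a shelling of $F_j$. In particular, this polytope has no perfect
shelling.
\end{corollary}

\begin{proof}[Proof of Corollary~\ref{cor:perfect} from Theorem~\ref{thm:main}]
Suppose that $P^*$ has such an order, and regard it as an order of the
vertices of $P$. Let $ab$ be an edge of $P$ with $a<b$. In the shelling
of the $3$-polytope $b^*$, the polygons preceding $(ab)^*$ are the
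polygons $(vb)^*$, where $v<a$ is a neighbour of $b$. Such a polygon
meets $(ab)^*$ exactly when $v\in\lk ab$, and then it meets it in the
edge $(vab)^*$. In a shelling, these edges are consecutive around
$(ab)^*$. Thus the vertices $v<a$ of $\lk ab$ form an arc. This holds for
every edge, contrary to Theorem~\ref{thm:main}(ii).
\end{proof}

Our argument does not decide whether the face lattices of all simple
polytopes are EL-shellable.

\subsection{Existing results on lexicographic shellability}

Bruhat intervals and face lattices of polytopes were among the first
families shown to be CL-shellable \cite{BjoWac82,BjoWac83}. For Bruhat
intervals the dependence on chains turned out to be unnecessary:
Dyer~\cite{Dye93} constructed EL-labellings from reflection orders.
Corollary~\ref{cor:main} shows that polytopes behave differently.

Vince and Wachs~\cite{VinWac85} and Walker~\cite{Wal85} found shellable
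posets that are not CL-shellable. The closest earlier result is due to
Li~\cite{Li20}, who constructed a graded and an ungraded poset that are
CL-shellable but not EL-shellable. These posets are not face lattices of
polytopes. Like Li, we exploit the fact that an EL-labelling orders the
covers of an element in a way that must be compatible with all the
elements it covers at once. By Theorem~\ref{thm:CL} and
Corollary~\ref{cor:both}, the two notions differ even for Eulerian
lattices, and even if one may pass to the order dual.

The construction builds on an idea of Pineda-Villavicencio~\cite{Pin26},
who produced nonhamiltonian simplicial polytopes of arbitrarily high
connectivity. He observed that repeated stellar subdivisions replace an
edge by a path whose edges all inherit its link, and that suitably
placed edges can be subdivided independently. A few new vertices then
enlarge many neighbourhoods at the same time
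\cite[Rem.~2.5 and Sec.~3]{Pin26}. There this mechanism prescribes the
sizes of the neighbourhoods. We use it to prescribe the cyclic orders of
many links simultaneously.

For this purpose we spare one facet in each subdivision, except in the
last round. The modified step is an instance of Shemer's sewing
construction~\cite{She82}. It makes disjoint edges of the new path appear
in one another's links, in a position and a direction that we can choose.
We iterate it with alternating directions. An EL-labelling can change its
behaviour only a bounded number of times along the link of an edge,
whereas our links force many changes.

The tools are collected in Section~\ref{sec:preliminaries}, and
Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}.
Appendix~\ref{app:three} treats dimensions at most three.

\section{Preliminaries}\label{sec:preliminaries}

An \emph{atom} of an interval $[x,y]$ is an element of it that covers
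$x$. In a face lattice, every interval of length two has exactly two
atoms. The following properties of EL-labellings are standard
\cite{Bjo80,BjoWac83}. We include the proof to show that the labels need
not be totally ordered.

\begin{lemma}\label{lem:atoms}
Let $\lambda$ be an EL-labelling of an interval $[x,y]$ of a face
lattice, of length at least two, and let $z$ be the atom on its rising
chain. Let $z'$ be another atom.
\begin{enumerate}[\rm (i)]
\item If $[x,y]$ has length two, then $\lambda(x,z)<\lambda(x,z')$.
\item There is an atom $z''$ such that $\lambda(x,z'')<\lambda(x,z')$ and
some element of $[x,y]$ covers both $z'$ and $z''$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Otherwise the lexicographic condition gives
$\lambda(x,z)=\lambda(x,z')$ and $\lambda(z,y)<\lambda(z',y)$. Then the
chain through $z'$ is rising as well, which is impossible.

(ii) Let $z'\lessdot w\lessdot\cdots$ be the rising chain of $[z',y]$.
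Putting $x$ in front of it does not give a rising chain, since $z'\ne z$.
Hence $x\lessdot z'\lessdot w$ is not rising. By (i), the other atom
$z''$ of $[x,w]$ has the smaller label.
\end{proof}

We translate this into a statement about links. Let $P$ be a simplicial
$4$-polytope, let $\tau$ be a face with one, two, or three vertices, and
let $\lambda$ be an EL-labelling of $[\tau,P]$. If $\tau$ is a vertex or
an edge, consider the graph of $\lk\tau$. If $\tau$ is a triangle,
consider instead a single edge joining the two vertices of $\lk\tau$. In
each case, $u$ and $v$ are adjacent exactly when $\tau u$ and $\tau v$
are the atoms of an interval of length two. By
Lemma~\ref{lem:atoms}(i), the rule
\[
 u\to v\quad\Longleftrightarrow\quad
 \lambda(\tau,\tau u)<\lambda(\tau,\tau v)
\]
directs every edge. Call the resulting digraph $D_\tau$, and write
$\In_\tau(v)$ for the set of vertices $u$ with $u\to v$ in $D_\tau$. A
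set $I$ of vertices of a digraph is \emph{initial} if $u\to v$ and
$v\in I$ imply $u\in I$.

\begin{lemma}[Orientations of links]\label{lem:links}
Let $a$ be a vertex of a simplicial $4$-polytope $P$, and let $\lambda$
be an EL-labelling of $[a,P]$. Let $\tau$ be $a$ or an edge containing
$a$.
\begin{enumerate}[\rm (i)]
\item The digraph $D_\tau$ is acyclic and has exactly one source.
\item For each vertex $v$ of $\lk\tau$, the set $\In_\tau(v)$ is initial
in $D_{\tau v}$.
\item If $\tau$ is an edge, then $D_\tau$ has exactly one sink. Each
initial set of $D_\tau$ is an arc. It contains the source unless it is
empty, and it omits the sink unless it contains every vertex.
\item Exactly two vertices of $D_a$ are sources or sinks.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Labels increase strictly along directed edges, so $D_\tau$ is acyclic
and has a source. By Lemma~\ref{lem:atoms}(ii), it has at most one.

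(ii) For a vertex $u$ of $\lk\tau v$, apply Lemma~\ref{lem:atoms}(i) to
$[\tau,\tau vu]$. It shows that $u\notin\In_\tau(v)$ if and only if the
chain $\tau\lessdot\tau v\lessdot\tau vu$ is rising. If this chain is
rising and $u\to u'$ in $D_{\tau v}$, then
$\lambda(\tau v,\tau vu)<\lambda(\tau v,\tau vu')$, so the chain ending
in $\tau vu'$ is also rising. Hence no edge of $D_{\tau v}$ enters
$\In_\tau(v)$ from outside.

(iii) An oriented cycle has as many sinks as sources. By (i), $D_\tau$
therefore consists of two directed paths from the source to a unique
sink. An initial set meets each of them in an initial segment, and the
assertions follow.

(iv) Let $n$ be the number of vertices of the $2$-sphere $\lk a$, so that
it has $2n-4$ triangles. Since $D_a$ is acyclic, each triangle has
exactly one \emph{middle} vertex, at which one of its edges enters and
one leaves. The triangles with middle vertex $v$ correspond to the edges
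of the cycle $\lk av$ with exactly one end in $\In_a(v)$. By (ii) and
(iii), this set is an arc. So there is no such triangle if $v$ is a
source or a sink of $D_a$, and there are two otherwise. Hence exactly
$n-2$ vertices are neither sources nor sinks.
\end{proof}

We also need a pigeonhole principle for words. Put
$W_h:=\{1,\dots,5\}^h$. For distinct $w,w'\in W_h$, the \emph{level}
$\lev(w,w')$ is the first position at which they differ.

\begin{lemma}\label{lem:words}
Let $h\ge1$. Suppose that each $w\in W_h$ is assigned a position
$\ell(w)\in\{1,\dots,h\}$ and one of at most four types. Then there are
distinct words $w,w'$ of the same type with
$\ell(w)=\ell(w')=\lev(w,w')$.
\end{lemma}

\begin{proof}
Assume that there is no such pair. We build a word letter by letter.
Suppose that its first $j-1$ letters have been chosen, and consider the
words $w$ that begin with these letters and have $\ell(w)=j$. By
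assumption, those of a given type all have the same $j$th letter. As
there are five letters and at most four types, we can choose a $j$th
letter that none of them has. The completed word $w$ satisfies
$\ell(w)\ne j$ for every $j$, a contradiction.
\end{proof}

\subsection{Subdividing and sewing edges}

We use the beneath--beyond theorem in the following form. A point is
\emph{beyond} a facet of a full-dimensional polytope if the hyperplane of
that facet strictly separates it from the interior of the polytope. It is
\emph{beneath} the facet if it lies strictly on the side containing the
interior.

\begin{theorem}[{\cite[Thm.~5.2.1]{Gru03}}]\label{thm:beyond}
Let $Q\subset\R^d$ be a $d$-polytope, and let $x\notin Q$ lie on no facet
hyperplane of $Q$. The facets of $\conv(Q\cup\{x\})$ are the facets of
$Q$ that $x$ is beneath, together with the pyramids $\conv(R\cup\{x\})$,
where $R$ is a ridge of $Q$ such that $x$ is beyond exactly one of the
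two facets containing $R$.
\end{theorem}

Let $uv$ be an edge of a simplicial $4$-polytope, and let $C:=\lk uv$.
The \emph{stellar subdivision} of $uv$ adds a vertex $x$ beyond exactly
the facets containing $uv$. It gives a simplicial $4$-polytope in which,
for each edge $g$ of $C$, the facet $uvg$ is replaced by $uxg$ and $xvg$,
and all other facets are kept \cite[Lem.~2.4]{Pin26}. Thus both $ux$ and
$xv$ have link $C$. Moreover, for each edge $g$ of $C$, the only change
in $\lk g$ is that its edge $uv$ becomes the path $u,x,v$.

The next lemma describes what happens when one facet is spared. The order
of $y$ and $z$ in its statement may be chosen freely.

\begin{lemma}[Repeated sewing of an edge]\label{lem:sewing}
Let $uv$ be an edge of a simplicial $4$-polytope $Q$, let $yz$ be an edge
of $C:=\lk uv$, and let $n\ge1$. By adding $n-1$ vertices to $Q$, one can
obtain a simplicial $4$-polytope with a path
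$u=x_0,x_1,\dots,x_n=v$ through the new vertices such that the following
hold.
\begin{enumerate}[\rm (i)]
\item For $1\le i\le n$, the link of $x_{i-1}x_i$ is obtained from $C$ by
replacing the edge $yz$ with the path that results from deleting
$x_{i-1}$ and $x_i$ from the sequence
\[
 y,x_0,x_1,\dots,x_n,z.
\]
\item For each edge $g\ne yz$ of $C$, the only change in $\lk g$ is that
its edge $uv$ becomes the path $x_0,\dots,x_n$.
\item Every facet of $Q$ not containing $uv$ is kept.
\end{enumerate}
\end{lemma}

\begin{proof}
There is nothing to prove for $n=1$. Let $n=2$. Let $m$ be the midpoint
of $uv$, and take a point $q$ that is beyond the facet $uvyz$ and beneath
all other facets. Put $x:=m+\eps(m-q)$ with $\eps>0$ small. The
hyperplane of a facet containing $uv$ passes through $m$, and so it
strictly separates $x$ from $q$. The point $m$, and hence $x$, is beneath
every other facet. Therefore $x$ is beyond the facets $uvg$, for the
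edges $g\ne yz$ of $C$, and beneath all the rest. By
Theorem~\ref{thm:beyond}, adding $x$ replaces these facets $uvg$ with
\begin{equation}\label{eq:sewing}
 uxg\ \text{ and }\ xvg\quad(g\ne yz),\qquad uxvy,\qquad uxvz.
\end{equation}
In $\lk ux$ the edge $yz$ of $C$ is thus replaced by $y,v,z$, and in
$\lk xv$ it is replaced by $y,u,z$. This proves (i). Assertions (ii) and
(iii) can also be read from \eqref{eq:sewing}.

Suppose that the lemma holds for some $n\ge2$, and put $x_{-1}:=y$. Apply
the case $n=2$ to the edge $x_{n-1}x_n$ and the edge $x_{n-2}z$ of its
link. This inserts a vertex $x$ between $x_{n-1}$ and $x_n$. By (i) for
that case, the edges $x_{n-1}x$ and $xx_n$ have the required links. By
(ii) for that case, so do the edges $x_{i-1}x_i$ with $i\le n-2$ and the
edges $g\ne yz$ of $C$.

It remains to consider the edge $x_{n-2}x_{n-1}$. Before the insertion,
its link contains the path $x_{n-3},x_n,z$. It loses the single facet
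$x_{n-3}x_{n-2}x_{n-1}x_n$, and by \eqref{eq:sewing} it gains the two
facets
\[
 x_{n-3}x_{n-2}x_{n-1}x\qquad\text{and}\qquad x_{n-2}x_{n-1}xx_n.
\]
Hence this path becomes $x_{n-3},x,x_n,z$, as required. Finally, every
facet removed in this step contains $x_{n-1}$, which is not a vertex of
$Q$. So (iii) continues to hold.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We first use Lemma~\ref{lem:sewing} to build a polytope with many
disjoint edges, indexed by words, any two of which span a facet. We then
subdivide all these edges. The contradiction will be found in the
quadrilateral link of an edge joining two subdivision vertices.

\textbf{The construction.}
For each $h\ge0$, we construct a simplicial $4$-polytope $Q_h$ with
pairwise disjoint \emph{marked edges} $e_w=e_w^-e_w^+$, $w\in W_h$. For
each $w$, we also specify a path $\Pi_w$, with a direction of traversal,
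such that the following hold.
\begin{enumerate}[\rm (a)]
\item The path $\Pi_w$ is the cycle $\lk e_w$ with one edge deleted, and
it contains every marked edge other than $e_w$.
\item The edges $e_{w'}$ occur along $\Pi_w$ in nondecreasing order of
$\lev(w,w')$.
\item The path $\Pi_w$ traverses $e_{w'}$ from $e_{w'}^-$ to $e_{w'}^+$
if $\lev(w,w')$ is odd, and in the opposite direction if it is even.
\end{enumerate}
Let $Q_0$ be a $4$-simplex with one marked edge, indexed by the empty
word. Any path with two edges in its link satisfies (a)--(c).

To pass from $Q_h$ to $Q_{h+1}$, we process the words $w\in W_h$ one at a
time. Suppose that $\Pi_w$ starts at $p$ and ends at $q$. Apply
Lemma~\ref{lem:sewing} with $n=9$, $u=e_w^-$, $v=e_w^+$, and
\[
 (y,z)=
 \begin{cases}
  (q,p)&\text{if $h+1$ is odd},\\
  (p,q)&\text{if $h+1$ is even}.
 \end{cases}
\]
Unmark $e_w$, and mark its five \emph{children} $e_{wj}$, where
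\[
 e_{wj}^-:=x_{2j-2},\qquad e_{wj}^+:=x_{2j-1}\qquad(1\le j\le5).
\]
By Lemma~\ref{lem:sewing}(i), the link of $e_{wj}$ follows $\Pi_w$ from
$p$ to $q$, passes through the eight vertices $x_i$ outside $e_{wj}$, and
returns to $p$. Those eight vertices occur in increasing order if $h+1$
is odd, and in decreasing order otherwise. Let $\Pi_{wj}$ be this cycle
without its last edge.

Every other currently marked edge $g$ lies on $\Pi_w$, and so differs
from $pq$. By Lemma~\ref{lem:sewing}(ii), the only change in $\lk g$ is
that $e_w$ is replaced by $x_0,\dots,x_9$. Make the same replacement in
the path specified for $g$. The children of $e_w$ then occupy its former
position on this path and have its direction. In particular, (a) holds
for the currently marked edges after every step.

When all words have been processed, the path $\Pi_{wj}$ first visits the
children of the edges $e_{w'}$, $w'\ne w$, with the order and directions
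of their parents. Here $\lev(wj,w'j')=\lev(w,w')$. It then visits the
other four children of $e_w$, which have level $h+1$, in the direction
required by (c). Thus $Q_{h+1}$ satisfies (a)--(c).

Put $W:=W_{22}$. Let $P$ be obtained from $Q_{22}$ by a stellar
subdivision of each marked edge $e_w$, with new vertex $m_w$, and let
$M:=\{m_w:w\in W\}$. The marked edges cover all but three vertices of
$Q_{22}$, so $P$ has $3\cdot5^{22}+3$ vertices.

\textbf{The effect of the subdivisions.}
In each path $\Pi_w$, replace every marked edge $e_{w'}$ by the path
\[
 T_{w'}:\quad e_{w'}^-,\ m_{w'},\ e_{w'}^+,
\]
and keep the name $\Pi_w$ for the result. By the description of stellar
subdivisions in Section~\ref{sec:preliminaries},
\begin{equation}\label{eq:key}
 \text{the links in $P$ of the edges $m_we_w^-$ and $m_we_w^+$ both
 contain $\Pi_w$.}
\end{equation}
For $w\ne w'$, the four sets $m_we_w^{\pm}m_{w'}e_{w'}^{\pm}$ are
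therefore facets. Hence
\begin{equation}\label{eq:square}
 \lk m_wm_{w'}\ \text{ is the $4$-cycle }\
 e_w^-,\ e_{w'}^-,\ e_w^+,\ e_{w'}^+.
\end{equation}

For $1\le i\le11$, let $J_{w,i}$ be the shortest subpath of $\Pi_w$ that
contains all the paths $T_{w'}$ with $\lev(w,w')\in\{2i-1,2i\}$. By (b),
the paths $J_{w,1},\dots,J_{w,11}$ are pairwise vertex-disjoint. By (c),
the paths $T_{w'}$ of level $2i-1$ all point one way along $J_{w,i}$, and
those of level $2i$ all point the other way.

(i) \textbf{Nonexistence of an EL-labelling.}
Suppose that $\lambda$ restricts to an EL-labelling on each interval
$[m_w,P]$. We assign a type and a position to each word.

Fix $w\in W$, and abbreviate $a:=m_w$ and $a^\pm:=e_w^\pm$. Call the
following objects \emph{exceptional}:
\begin{itemize}
\item for each sign $s$, the edges of $\lk aa^s$ with exactly one end in
$\In_a(a^s)$;
\item for each sign $s$, the source and the sink of $D_{aa^s}$;
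\item the sources and sinks of $D_a$.
\end{itemize}
By Lemma~\ref{lem:links}, there are at most $4+4+2=10$ of them. So one of
the eleven paths $J_{w,i}$ contains no exceptional vertex or edge. Fix
such an index $i$, and put $J_w:=J_{w,i}$. For each sign $s$, the path
$J_w$ lies in $\lk aa^s$ by \eqref{eq:key}. It is a directed path in
$D_{aa^s}$, and $\In_a(a^s)$ contains either all or none of its vertices.
Hence the set
\[
 t(w):=\{s\in\{-,+\}:a^s\to b\text{ in }D_a\}
\]
is the same for all vertices $b$ of $J_w$. This set is the \emph{type} of
$w$; there are four possible types.

If $t(w)$ is empty or contains both signs, put $\ell(w):=2i$. Suppose
that $t(w)=\{s\}$. The path $J_w$ is directed in $D_{aa^{-s}}$, and its
two levels point in opposite directions. We can therefore choose
$\ell(w)\in\{2i-1,2i\}$ so that
\begin{equation}\label{eq:direction}
 e_{w'}^{-s}\to m_{w'}\to e_{w'}^{s}\ \text{ in }D_{aa^{-s}}
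 \qquad\text{whenever }\lev(w,w')=\ell(w).
\end{equation}

Lemma~\ref{lem:words} gives distinct words $w,w'$ of the same type $t$
with $\ell(w)=\ell(w')=\lev(w,w')$. Write
\[
 a:=m_w,\qquad a^\pm:=e_w^\pm,\qquad b:=m_{w'},\qquad b^\pm:=e_{w'}^\pm.
\]
Then $b$ lies on $J_w$, and $a$ lies on $J_{w'}$. By \eqref{eq:square},
the digraph $D_{ab}$ is an orientation of the cycle $a^-,b^-,a^+,b^+$.

By Lemma~\ref{lem:links}(ii), both $\In_a(b)$ and $\In_b(a)$ are initial
in $D_{ab}$. Neither is empty or the whole vertex set, because $b$ is not
a source or sink of $D_a$, and $a$ is not a source or sink of $D_b$. By
Lemma~\ref{lem:links}(iii), both sets contain the source of $D_{ab}$ and
omit its sink. On the other hand, the definition of the type gives
\[
 a^s\in\In_a(b)\iff s\in t\iff b^s\in\In_b(a).
\]
So the sign of the source belongs to $t$, and the sign of the sink does
not. It follows that $t=\{s\}$ for some sign $s$, that the source is
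$a^s$ or $b^s$, and that the sink is $a^{-s}$ or $b^{-s}$.

After exchanging $w$ and $w'$ if necessary, we may assume that the sink
is $b^{-s}$. The vertex $a^{-s}$ is then neither the source nor the sink,
and so $b^s\to a^{-s}\to b^{-s}$ in $D_{ab}$. Together with
\eqref{eq:direction}, this gives
\[
 \In_{ab}(a^{-s})=\{b^{s}\}
 \qquad\text{and}\qquad
 \In_{aa^{-s}}(b)=\{b^{-s}\}.
\]
By Lemma~\ref{lem:links}(ii), both sets are initial in the digraph
$D_{aa^{-s}b}$. This digraph is a single directed edge between $b^-$ and
$b^+$, and its head alone is not an initial set. This contradiction
proves (i).

(ii) \textbf{Linear orders of the vertices.}
Suppose that the vertices of $P$ are linearly ordered so that, for every
edge, the vertices of its link preceding both its ends form an arc. For
$w\in W$, let $\mu_w$ be the earlier of $m_w$ and $e_w^+$. By
\eqref{eq:key}, at most two edges of $\Pi_w$ have exactly one end
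preceding $\mu_w$. So, for some $i$, the vertices of $J_{w,i}$ either all
precede $\mu_w$ or all follow it. Let the type of $w$ record which
alternative holds, and put $\ell(w):=2i$.

Take $w,w'$ as in Lemma~\ref{lem:words}, with common position $2i$. Then
$\mu_{w'}$ lies on $J_{w,i}$, and $\mu_w$ lies on $J_{w',i}$. As the
types agree, either each of $\mu_w,\mu_{w'}$ precedes the other, or each
follows the other. Both are impossible.

(iii) \textbf{A facet avoiding $M$.}
Let $F$ be a facet of $Q_0$ that omits one end of the marked edge. Three
of its four vertices never belong to a marked edge, so $F$ never contains
a marked edge. It is therefore kept by every application of
Lemma~\ref{lem:sewing} and by every stellar subdivision. Thus $F$ is a
facet of $P$ disjoint from $M$, and Theorem~\ref{thm:main} is proved.
\qed

\section{Declaration on the use of generative AI}

This paper, including its proofs, was produced by an AI system. The
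arguments do not rely on computer calculations, and they have not been
formally verified or independently refereed.

\appendix
\section{EL-shellability in dimensions at most three}\label{app:three}

The labelling below uses the left and right faces of an upward
orientation of the graph, as is usual for planar bipolar orientations
\cite{RosTar86}.

\begin{proposition}\label{prop:three}
The face lattice of every polytope of dimension at most three has an
EL-labelling with integer labels.
\end{proposition}

\begin{proof}
Every polytope of smaller dimension is a face of a $3$-polytope, so it
suffices to consider a $3$-polytope $P$. Only the relative order of the
finitely many labels matters, so we may use real labels.

We first show that a real labelling $\lambda$ of $\Lat(P)$ is an
EL-labelling if it has the following two properties.
\begin{enumerate}[\rm (A)]
\item In an interval of length two, the two atoms have different labels,
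and the chain through the atom with the smaller label is the only rising
maximal chain.
\item In an interval $[x,y]$ of length at least three, every atom $z'$
but one lies in an interval $[x,w]$ of length two, with $w\le y$, whose
other atom has a smaller label than $z'$.
\end{enumerate}
Here the label of an atom $z$ of $[x,y]$ is $\lambda(x,z)$. By repeatedly
passing to an atom of smaller label, we see that the exceptional atom in
(B) has strictly the smallest label. So every interval has a unique
\emph{greedy} chain, which takes the smallest available label at each
step, and this chain is lexicographically first.

We prove by induction on the length that the greedy chain is the only
rising one; for length two this is (A). In a longer interval $[x,y]$, the
greedy chain is rising by (A) and the induction hypothesis. Conversely,
let $x\lessdot x_1\lessdot\dots\lessdot y$ be rising. Its part in
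$[x_1,y]$ is greedy, so $x\lessdot x_1\lessdot w$ is rising for every
atom $w$ of $[x_1,y]$. By (A), $x_1$ must be the exceptional atom in (B).
Hence the whole chain is greedy.

We now define the labelling. Choose a linear function $\varphi$ that
takes distinct values in $(-\frac12,\frac12)$ on the vertices of $P$. Let
$v_{\min}$ and $v_{\max}$ be the lowest and highest vertices, and direct
each edge upwards. Seen from outside $P$, each edge $e$ then has a left
facet $L(e)$ and a right facet $R(e)$.

At a vertex $v$ other than $v_{\min}$ and $v_{\max}$, the incoming edges
are consecutive in the cyclic order around $v$, because a line cuts the
boundary of the vertex figure into two paths. List the incoming edges
$d_1,\dots,d_p$ and the outgoing edges $u_1,\dots,u_q$ from right to
left. The facets at $v$ are
\begin{equation}\label{eq:corners}
 \begin{gathered}
 L(d_i)=R(d_{i+1})\quad(i<p),\qquad L(u_i)=R(u_{i+1})\quad(i<q),\\
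 R(d_1)=R(u_1),\qquad L(d_p)=L(u_q).
 \end{gathered}
\end{equation}
Write $g_1,\dots,g_k$ for the sequence $d_1,\dots,d_p,u_1,\dots,u_q$. At
$v_{\min}$ or $v_{\max}$, start with any edge and list the edges as
$g_1,\dots,g_k$ so that $L(g_i)=R(g_{i+1})$ for $i<k$. The remaining
facet at that vertex contains $g_1$ and $g_k$.

For every vertex $v$, put $\lambda(v,g_1):=-2$ and $\lambda(v,g_k):=2$.
Choose the labels $\lambda(v,g_i)$ with $1<i<k$ to be strictly increasing
in $i$, in $(-1,-\frac12)$ for incoming edges and in $(\frac12,1)$ for
outgoing edges. Put
\[
 \lambda(\emptyset,v_{\min}):=-3,\qquad
 \lambda(\emptyset,v_{\max}):=3,
\]
and $\lambda(\emptyset,v):=\varphi(v)$ for the other vertices. Finally,
for each edge $e$ and facet $F$, put
\[
 \lambda(e,R(e)):=-1,\qquad\lambda(e,L(e)):=1,\qquad\lambda(F,P):=0.
\]

We check (A). In $[e,P]$, the label sequences are $(-1,0)$ and $(1,0)$.
In $[\emptyset,e]$, the lower end of $e$ has the smaller label. Moreover,
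$\lambda(\emptyset,v)<\lambda(v,e)$ when $e$ leaves $v$, and
$\lambda(\emptyset,v)>\lambda(v,e)$ when $e$ enters $v$. In $[v,F]$, let
the atoms be $g_i$ and $g_j$ with $i<j$, so that $g_i$ has the smaller
label. From \eqref{eq:corners}, and from the lists at $v_{\min}$ and
$v_{\max}$, we obtain
\[
 \bigl(i=1\text{ or }F=L(g_i)\bigr)
 \qquad\text{and}\qquad
 \bigl(j=k\text{ or }F=R(g_j)\bigr).
\]
The first statement gives $\lambda(v,g_i)<\lambda(g_i,F)$, and the second
gives $\lambda(v,g_j)>\lambda(g_j,F)$. Thus (A) holds.

Property (B) holds in $[\emptyset,F]$ and $[\emptyset,P]$, since every
vertex of a polytope other than the lowest has a lower neighbour. It
holds in $[v,P]$, since each $g_j$ with $j>1$ shares a facet with
$g_{j-1}$ or with $g_1$.
\end{proof}

\end{document}
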